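\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tcw}{tcw}
\DeclareMathOperator{\tor}{tor}

\title{Stable Roommates with Ties and Incomplete Lists:\\
Short Proofs for Treedepth and Tree-cut Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bredereck, Heeger, Knop, and Niedermeier showed that finding a maximum stable matching in the presence of ties and incomplete lists is W[1]-hard for each of the parameters treedepth, disjoint paths modulator number, and tree-cut width. They also showed that finding a perfect stable matching, or any stable matching, remains hard for the first two parameters but is fixed-parameter tractable for the third. We give a short, self-contained proof of this classification. All reductions are built from one selection gadget. The algorithm rests on a monotonicity observation that replaces the original classification of subtrees and all exchange arguments.

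Given a tree-cut decomposition of width~$k$, our algorithm takes $2^{O(k^2)}n^{O(1)}$ time. The original paper states $2^{O(k\log k)}n^{O(1)}$. We show that this bound would refute the Exponential-Time Hypothesis, under which our exponent is optimal. We also recover the stated bound under an assumption that is implicit in its original proof.
\end{abstract}

\section{Introduction}

In the \textsc{Stable Roommates} problem, agents rank one another and have to be paired so that no two of them would rather be with each other than stay as they are. With strict rankings, the problem is solvable in polynomial time~\cite{Irving}. With ties it is NP-hard~\cite{Ronn}. If the preference lists may also be incomplete, then the mutually acceptable pairs form a graph, and one can ask which structure in this \emph{acceptability graph} makes the problem tractable.

We consider three tasks for \textsc{Stable Roommates with Ties and Incomplete Lists}. Each asks for a matching of the following kind, or for the answer that there is none.
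\begin{center}
\begin{tabular}{ll}
\textsc{Max-SRTI}: & a stable matching of maximum size;\\
\textsc{Perfect-SRTI}: & a stable matching that covers all agents;\\
\textsc{SRTI-Existence}: & any stable matching.
\end{tabular}
\end{center}
On bipartite graphs, the first two are called \textsc{Max-SMTI} and \textsc{Perfect-SMTI}.

\paragraph{Related Work.}
For the parameter treewidth, Adil et al.~\cite{Adil} gave an XP-algorithm, and Gupta et al.~\cite{GSZ} proved W[1]-hardness. Bredereck et al.~\cite{BHKN} obtained the classification in Table~\ref{tab}. Our comments on their proofs refer to the full version on arXiv, and we know of no simpler published proofs. They also gave FPT-algorithms for \textsc{Max-SRTI} parameterized by feedback edge number and for \textsc{Max-SMTI} parameterized by tree-cut width, which we do not revisit. Later, Brand et al.~\cite{Brand} showed that \textsc{Max-SRTI} is fixed-parameter tractable for the more restrictive parameter edge-cut width.

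We use several earlier ideas. Selecting one of many parallel paths between two agents with opposite rankings goes back to the gadgets of~\cite{GSZ,BHKN}. Cyclic triangles, known from Gale and Shapley~\cite{GS}, force agents to be matched in~\cite{BHKN} as they do here, and Lemma~\ref{lem:exist} is a variant of a reduction there. Forbidden edges have been studied in their own right~\cite{CH}; our gadget for them takes the place of the parallel-edge gadget of Cechl\'arov\'a and Fleiner~\cite{CF}. From the algorithm of~\cite{BHKN} we keep three states per cut edge, a guess of where each agent of a bag is matched, and a final call to \textsc{2-SAT}. The encoding of ranks by Boolean threshold variables is standard~\cite{Feder,HMNT}. Lemma~\ref{lem:merge} does the job of the nice decompositions of Ganian et al.~\cite{GKS}.

\paragraph{Our Contributions.}
We prove all of Table~\ref{tab} without using any result of~\cite{BHKN}. As there, hardness holds even if every list is strict or consists of a single tie of size two.

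\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & treedepth $+$ disjoint paths modulator & tree-cut width\\
\midrule
\textsc{Max-SRTI} & W[1]-hard, even if bipartite (Thm.~\ref{thm:td}) & W[1]-hard (Thm.~\ref{thm:max})\\
\textsc{Perfect-SRTI} & W[1]-hard, even if bipartite (Thm.~\ref{thm:td}) & FPT (Thm.~\ref{thm:fpt})\\
\textsc{SRTI-Existence} & W[1]-hard (Thm.~\ref{thm:td}) & FPT (Thm.~\ref{thm:fpt})\\
\bottomrule
\end{tabular}
\caption{The classification of Bredereck et al.~\cite{BHKN}, with pointers to our proofs.}
\label{tab}
\end{table}

The largest saving is in the algorithm. The original proof sorts the children of a node into classes, prunes these classes by several exchange arguments, and writes different clauses for different kinds of classes. We give each agent a rank threshold and define ``fitting the threshold'' so that it is monotone. Every remaining condition is then monotone in at most two numbers, and one rule turns all of them into \textsc{2-SAT} clauses.

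On the hardness side, the original proofs use two separate families of gadgets. We use one gadget, whose stable matchings are described by Lemma~\ref{lem:sel}. For \textsc{Max-SRTI}, the weighted gadgets and their charging argument are replaced by the fact that a grid minus a point splits into four quadrants.

One statement of~\cite{BHKN} has to be corrected. For tree-cut width~$k$, it claims the running time $2^{O(k\log k)}n^{O(1)}$. We do not prove this bound in general, because it contradicts the Exponential-Time Hypothesis (Theorem~\ref{thm:eth}). The original count of guesses for the heavy children of a node takes all but $k$ of their outgoing edges to end in the bag of that node. However, $\Theta(k^2)$ edges can run between the children. Theorem~\ref{thm:fpt} gives the optimal exponent $O(k^2)$ in general, and the exponent $O(k\log k)$ when there are only $O(k\log k)$ such edges.

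\section{Preliminaries}

We write $[d]=\{1,\dots,d\}$. For a vertex set $Y$, let $\delta(Y)$ be the set of edges with exactly one end in~$Y$. We use three standard facts.
\begin{itemize}
\item \textsc{Clique} is W[1]-hard when parameterized by the clique size~\cite{Cygan}.
\item \textsc{2-SAT} can be solved in linear time~\cite{APT}.
\item The Exponential-Time Hypothesis (ETH) implies that \textsc{3-SAT} with $m$ clauses cannot be solved in $2^{o(m)}$ time~\cite{IPZ}.
\end{itemize}

\subsection{Preferences and Stability}

An instance is a simple graph $G$ with $n$ vertices, called \emph{agents}, in which each agent $v$ gives each incident edge $e$ a rank $\rk_v(e)\in[n-1]$. Smaller ranks are better, equal ranks are ties, and being unmatched has rank~$n$. We write $v\colon a\succ b\sim c$ if $v$ prefers $a$ to $b$ and ties $b$ with~$c$. An edge \emph{blocks} a matching if both of its ends strictly prefer it to their situation in the matching. A matching is \emph{stable} if no edge blocks it. An instance is \emph{restricted} if every list is strict or consists of a single tie of size two.

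\subsection{Graph Parameters}

The \emph{disjoint paths modulator number} is the least number of vertices whose deletion leaves a disjoint union of paths. The \emph{treedepth} of the empty graph is~$0$, that of a disconnected graph is the maximum over its components, and that of a connected graph $G$ is one plus the least treedepth of a graph $G-v$.

A \emph{tree-cut decomposition}~\cite{Wollan} of $G$ is a rooted tree $T$ with disjoint, possibly empty \emph{bags} $X_t$, $t\in V(T)$, whose union is $V(G)$. Let $Y_t$ be the union of the bags in the subtree rooted at~$t$. The \emph{torso} at $t$ is obtained from $G$ by identifying, for each component of $T-t$, the agents in its bags into one vertex, which we call a \emph{box}. Parallel edges are kept and loops are dropped.

A box of degree at most two can be \emph{suppressed}: contract it into a neighbor and drop loops, or delete it if it is isolated. Let $\tor(t)$ be the number of vertices left when no box can be suppressed. This number does not depend on the order of the suppressions~\cite[Section~5]{Wollan}.\footnote{Some authors keep the loops~\cite{GKS}. This can only increase $\tor(t)$, and Observation~\ref{obs:star} remains true, so our results hold under both conventions.} The \emph{width} of the decomposition is the maximum of all $|\delta(Y_t)|$ and all $\tor(t)$. The \emph{tree-cut width} $\tcw(G)$ is the least possible width. We may assume that $T$ has at most $2n$ nodes~\cite{GKS}.

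Suppression never raises a degree, so all boxes of degree at most two disappear. This gives the following.

\begin{observation}\label{obs:star}
The number $\tor(t)$ is at most $|X_t|$ plus the number of boxes of degree at least three in the torso at~$t$.
\end{observation}

\section{Hardness for Treedepth and Disjoint Paths Modulators}\label{sec:td}

We first describe the gadget used in all our reductions. We then use it to encode constraint satisfaction.

\subsection{The Selector Gadget}

A \emph{selection system} is a finite set of \emph{selectors}. A selector $S$ has \emph{options} $1,\dots,n_S$. Each option carries a set of \emph{demands}, addressed to distinct selectors other than~$S$. A demand addressed to $R$ is an inequality $x_R\le b$ or $x_R\ge b$, where $b$ is an integer.

A \emph{selection} $x$ declares some selectors \emph{active} and chooses an option $x_S$ for each active~$S$. It is \emph{feasible} if every demand of a chosen option is addressed to an active selector and is true.

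We turn a selection system into a restricted instance. A selector $S$ gets two \emph{hubs} $p_S,q_S$ and, for each option $a$, a path
\[
p_S \;-\; u_{S,a} \;-\; v_{S,a} \;-\; q_S .
\]
For each demand of this option we add a \emph{demand edge} from $v_{S,a}$ to a hub: to $p_R$ for $x_R\le b$, and to $q_R$ for $x_R\ge b$. The inner agents have the lists
\[
u_{S,a}\colon\ p_S\sim v_{S,a},
\qquad
v_{S,a}\colon\ u_{S,a}\succ(\text{hubs of its demands, in any strict order})\succ q_S .
\]
The hubs rank their neighbors by keys, with equal keys ordered arbitrarily but strictly.
\begin{itemize}
\item The hub $p_R$ prefers small keys. The key of $u_{R,a}$ is $a$, and the key of an agent demanding $x_R\le b$ is $b+\frac12$.
\item The hub $q_R$ prefers large keys. The key of $v_{R,a}$ is $a$, and the key of an agent demanding $x_R\ge b$ is $b-\frac12$.
\end{itemize}
For a selection $x$, let $M_x$ consist of the edges $p_Su_{S,a}$ and $v_{S,a}q_S$ for each chosen option, and the edge $u_{S,a}v_{S,a}$ for each other option. Thus $|M_x|$ is the number of options plus the number of active selectors, and $M_x$ is perfect if and only if all selectors are active.

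\begin{lemma}\label{lem:sel}
Every stable matching covers all agents $u_{S,a}$. The stable matchings without demand edges are exactly the matchings $M_x$ with $x$ feasible.
\end{lemma}

\begin{proof}
The agent $u_{S,a}$ is the unique first choice of $v_{S,a}$, so the two would block if $u_{S,a}$ were unmatched.

Let $M$ be stable and without demand edges. If $p_S$ is unmatched, then $M$ contains all edges $u_{S,a}v_{S,a}$. If $p_Su_{S,a}\in M$, then $M$ contains $u_{S,b}v_{S,b}$ for all $b\ne a$, and it contains $v_{S,a}q_S$ because otherwise both ends of this edge are unmatched. So $M=M_x$ for some selection~$x$.

In any $M_x$, every $u$-agent has a first choice, and so does the $v$-agent of every unchosen option. Hence only a demand edge of a chosen option can block. The $v$-agent of such an edge prefers it to its partner~$q_S$. By the choice of keys, the hub prefers it exactly if its selector is inactive or the demand is false.
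\end{proof}

To \emph{force} an agent $w$, add agents $w'\colon w''\succ w$ and $w''\colon w\succ w'$, and append $w'\succ w''$ to the list of~$w$.

\begin{lemma}\label{lem:force}
After forcing $w$, the stable matchings are exactly the sets $M\cup\{w'w''\}$, where $M$ is a stable matching of the old instance that covers~$w$.
\end{lemma}

\begin{proof}
Within the cycle $w\to w'\to w''\to w$, every agent prefers its successor. If $w$ has no old agent as its partner, then some agent of the cycle is unmatched and blocks together with its predecessor. Otherwise, stability requires the edge $w'w''$, and then no new edge blocks.
\end{proof}

\subsection{The Reduction}

A \emph{constraint instance} has variables with values in $[d]$ and a set of constraints. Each constraint lists the allowed assignments to some of the variables. We build the following selection system.
\begin{itemize}
\item Each variable $i$ has two selectors $L_i$ and $U_i$ with $d$ options each. Option $a$ of $L_i$ demands $x_{U_i}\le a$. The options of $U_i$ have no demands.
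\item Each constraint is a selector $C$ with one option for each allowed assignment~$\sigma$. This option demands $x_{L_i}\le\sigma(i)$ and $x_{U_i}\ge\sigma(i)$ for each variable $i$ of~$C$.
\end{itemize}
Let $\mathcal I$ be the resulting instance.

\begin{lemma}\label{lem:csp}
The instance $\mathcal I$ is bipartite. It has a perfect stable matching if and only if the constraint instance is satisfiable.
\end{lemma}

\begin{proof}
In the selectors $C$ and $U_i$, color the $p$- and $v$-agents black and the $u$- and $q$-agents white. In the selectors $L_i$, use the opposite colors. The demand edges have the forms $v_{C,\sigma}p_{L_i}$, $v_{C,\sigma}q_{U_i}$, and $v_{L_i,a}p_{U_i}$, so the coloring is proper.

Each selector has equally many agents of both colors. Only black agents of $C$, and only white agents of $L_i$, have neighbors in other selectors. A perfect matching therefore matches each $C$ and each $L_i$ internally, and so it contains no demand edge. By Lemma~\ref{lem:sel}, the perfect stable matchings correspond to the feasible selections in which all selectors are active.

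In such a selection, every chosen assignment $\sigma$ satisfies $x_{L_i}\le\sigma(i)\le x_{U_i}\le x_{L_i}$ for each of its variables. Hence $i\mapsto x_{L_i}$ satisfies all constraints. Conversely, given a satisfying assignment, let $L_i$ and $U_i$ choose the value of $i$, and let each $C$ choose the corresponding option. This selection is feasible.
\end{proof}

\begin{lemma}\label{lem:exist}
By adding four agents to $\mathcal I$, one obtains a restricted instance that has a stable matching if and only if $\mathcal I$ has a perfect stable matching.
\end{lemma}

\begin{proof}
Append a new agent $\beta$ to the lists of all agents except the $u$-agents. Let $\beta$ rank these agents strictly, followed by a new agent $\alpha$ that accepts only~$\beta$. Then force~$\alpha$. By Lemma~\ref{lem:force}, every stable matching contains $\alpha\beta$, and then $\beta$ blocks with exactly those of its neighbors that are unmatched. So a stable matching exists if and only if $\mathcal I$ has one that covers all agents other than the $u$-agents. By Lemma~\ref{lem:sel}, such a matching is perfect.
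\end{proof}

\begin{theorem}\label{thm:td}
\textsc{Perfect-SMTI}, \textsc{Max-SMTI}, and \textsc{SRTI-Existence} are W[1]-hard when parameterized by the sum of treedepth and disjoint paths modulator number, even on restricted instances.
\end{theorem}

\begin{proof}
Let $(\Gamma,\ell)$ be an instance of \textsc{Clique} with $V(\Gamma)=[d]$. Take $\ell$ variables and, for each pair of them, the constraint that their values are adjacent in~$\Gamma$. Then $\mathcal I$ has $\ell^2+3\ell$ hubs, and deleting them leaves disjoint edges. So both parameters are at most $\ell^2+3\ell+2$. Now apply Lemmas~\ref{lem:csp} and~\ref{lem:exist}; the latter raises each parameter by at most four.
\end{proof}

\section{Hardness of Max-SRTI for Tree-cut Width}

We again use selectors, but now we count how many of them can be active. Since the matching need not be perfect, we keep it off the demand edges by a gadget.

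\subsection{Forbidding an Edge}

To \emph{forbid} an edge $e=h_1h_2$, delete it and add four agents with the lists
\[
y_1\colon z\succ h_1\succ w,\qquad
y_2\colon z\succ h_2\succ w,\qquad
z\colon y_1\sim y_2,\qquad
w\colon y_1\succ y_2 .
\]
In the list of $h_i$, the agent $y_i$ takes the place of $h_{3-i}$. Finally, force~$w$. This adds six agents in total and keeps an instance restricted.

\begin{lemma}\label{lem:forbid}
After forbidding $e$, every stable matching contains exactly three new edges. Removing them yields exactly the stable matchings of the old instance that avoid~$e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:force}, a stable matching contains $w'w''$ and $wy_i$ for some~$i$. It also contains $zy_{3-i}$, since otherwise $zy_i$ blocks. Now add these three edges to any old matching $M$ that avoids~$e$. Both $z$ and $y_{3-i}$ have a first choice, so the only new edge that can block is $y_ih_i$. It blocks exactly if $h_i$ prefers $e$ to its situation in~$M$. Hence a suitable $i$ exists if and only if $e$ does not block~$M$. Every other old edge blocks if and only if it blocks~$M$.
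\end{proof}

\subsection{The Reduction}

Let $(\Gamma,\ell)$ be an instance of \textsc{Clique} with $V(\Gamma)=[d]$. Take $\ell$ \emph{vertex selectors} with $d$ options each and no demands, and write $x_1,\dots,x_\ell$ for their values. A \emph{conflict} is a tuple $(i,j,a,b)$ with $1\le i<j\le\ell$ and $a,b\in[d]$ such that $a$ and $b$ are equal or nonadjacent in~$\Gamma$. Let $N$ be the number of conflicts.

For each conflict we add four selectors, called \emph{tests}. Each test has a single option, and their demands are
\[
\begin{array}{ll@{\qquad\qquad}ll}
(1) & x_i\le a,\ \ x_j\ge b+1; & (2) & x_i\ge a+1,\ \ x_j\ge b;\\[2pt]
(3) & x_i\ge a,\ \ x_j\le b-1; & (4) & x_i\le a-1,\ \ x_j\le b.
\end{array}
\]
These four quadrants partition $\mathbb Z^2\setminus\{(a,b)\}$. Indeed, (1) and~(2) split the rows above $b$, (3) and~(4) split the rows below $b$, and (2) and~(4) split row $b$ without the point $(a,b)$.

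\begin{theorem}\label{thm:max}
\textsc{Max-SRTI} is W[1]-hard when parameterized by tree-cut width, even on restricted instances.
\end{theorem}

\begin{proof}
Build the instance of this selection system and forbid all $8N$ demand edges. There are $\ell d+4N$ options. By Lemmas~\ref{lem:sel} and~\ref{lem:forbid}, the sizes of the stable matchings are the numbers $\ell d+28N+A$, where $A$ is the number of active selectors in a feasible selection.

At most one test per conflict can be active, so $A\le\ell+N$. Equality can be reached exactly if there are values $x_1,\dots,x_\ell$ with $(x_i,x_j)\ne(a,b)$ for every conflict $(i,j,a,b)$. This says that $\Gamma$ has a clique of size~$\ell$.

Delete the $2\ell$ hubs of the vertex selectors. Each remaining component is a single edge, or a test with its two forbidding gadgets. It has at most $16$ agents and exactly two outgoing edges. Take a star with the $2\ell$ hubs in its center and one component in each leaf. By Observation~\ref{obs:star}, its width is at most $\max\{2\ell,16\}$.
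\end{proof}

\section{Tractability of Perfect-SRTI and SRTI-Existence for Tree-cut Width}\label{sec:fpt}

Fix an instance and a tree-cut decomposition of width at most~$k$. We treat both problems together.

\subsection{Labelings and Tables}

We record for each edge that it is in the matching, or else name an end that prevents it from blocking.

\begin{definition}
A \emph{labeling} of an edge set $P\subseteq E(G)$ gives each edge $uv\in P$ one of the labels $u$, $v$, or~$\star$. It \emph{satisfies} an agent $v$ if the following hold.
\begin{enumerate}
\item At most one edge at $v$ has the label $\star$; for \textsc{Perfect-SRTI}, exactly one. Let $\rho(v)$ be the rank that $v$ gives to this edge, or $n$ if there is none.
\item Every edge $e$ with the label $v$ has $\rk_v(e)\ge\rho(v)$.
\end{enumerate}
\end{definition}

By the definition of stability, the matchings we seek are exactly the sets of $\star$-edges of the labelings of $E(G)$ that satisfy all agents.

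The \emph{table} $\tau_t$ of a node $t$ is the set of labelings $h$ of $\delta(Y_t)$ that extend to a labeling of $E(G)$ satisfying all agents of~$Y_t$. Such an extension is a \emph{witness} for~$h$. Each table has at most $3^k$ entries, and the instance is solvable if and only if the table of the root is nonempty. We compute the tables bottom-up and store one witness per entry.

\subsection{The Induction Step}

Fix a node $t$ and a labeling $h$ of $\delta(Y_t)$. Let $X=X_t$ and let $H$ be the torso at~$t$. The edges of $H$ are edges of $G$, and their labels still refer to their ends in~$G$.

Every box has degree at most $k$ and receives a table. The box of a child $c$ receives $\tau_c$, and the box on the side of the parent, if there is one, receives $\{h\}$. A box \emph{allows} a labeling if the labels on its edges form an entry of its table. A \emph{solution} is a labeling of $E(H)$ that satisfies all agents of $X$ and is allowed by all boxes.

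We have $h\in\tau_t$ if and only if there is a solution. Indeed, a witness restricts to a solution. Conversely, a solution extends to a witness by copying the labels inside each $Y_c$ from a witness of the child~$c$, and labeling the edges outside $Y_t$ arbitrarily.

\subsubsection{Merging Boxes}

Call a box \emph{light} if its degree is at most two, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:merge}
In $2^{O(k)}n^{O(1)}$ time, we can reduce to the case that all neighbors of light boxes lie in $X$, all boxes have degree at most $k$, and there are at most $k-|X|$ heavy boxes.
\end{lemma}

\begin{proof}
While a light box $z$ is adjacent to a box $z'$, contract $z$ into $z'$ and drop the loops. This does not raise the degree of~$z'$. The new table consists of the labelings that extend to the dropped edges in a way allowed by both old tables. Thus a solution exists afterwards if and only if one existed before.

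Each such step is a suppression. When no step applies, suppressing the remaining light boxes does not affect the heavy boxes. So $|X|$ plus the number of heavy boxes equals $\tor(t)\le k$.
\end{proof}

If some table is empty, there is no solution. Otherwise we discard the isolated boxes and split $E(H)$ into \emph{pieces} as follows.
\begin{itemize}
\item For $S\subseteq X$ with $|S|\in\{1,2\}$, the piece $E_S$ consists of the edges at the light boxes whose neighborhood is exactly~$S$.
\item The piece $F$ consists of all other edges.
\end{itemize}
Each edge of $F$ lies at a heavy box or joins two agents of~$X$. Hence $|F|\le k(k-|X|)+\binom{|X|}{2}\le k^2$, and we can try all labelings of~$F$. The pieces $E_S$ may be large.

\subsubsection{Homes and Thresholds}

For each $x\in X$ we guess a \emph{home}, which is $F$ or a piece $E_S$ with $x\in S$. This is the piece in which $x$ may be matched. There are at most $(k+1)^k$ guesses in total.

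\begin{definition}\label{def:fit}
Let $r\in[n]$. A labeling of a piece $P$ \emph{fits} $(x,r)$ if
\begin{enumerate}
\item[(a)] $P$ is the home of $x$, the labeling satisfies $x$, and $\rho(x)\le r$; or
\item[(b)] $P$ is not the home of $x$, no edge of $P$ at $x$ has the label $\star$, and every edge $e\in P$ with the label $x$ has $\rk_x(e)\ge r$.
\end{enumerate}
\end{definition}

The point of this definition is its monotonicity: \emph{condition~(a) survives raising $r$, and condition~(b) survives lowering~$r$.}

\begin{lemma}\label{lem:fit}
A labeling of $E(H)$ satisfies $x\in X$ if and only if, for some home of $x$ and some $r\in[n]$, its restriction to every piece fits $(x,r)$.
\end{lemma}

\begin{proof}
If $x$ is satisfied, take $r=\rho(x)$ and let the home be the piece containing the $\star$-edge of $x$, or $F$ if there is none. Conversely, suppose that all pieces fit. Then $x$ is satisfied within its home and has no $\star$-edge elsewhere. Every edge $e$ with the label $x$ outside the home has $\rk_x(e)\ge r\ge\rho(x)$.
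\end{proof}

\subsubsection{Finding the Thresholds by 2-SAT}

\begin{lemma}\label{lem:2sat}
Fix the homes and a labeling $\varphi$ of~$F$. In polynomial time we can find, if they exist, thresholds $r\in[n]^X$ and an extension of $\varphi$ to $E(H)$ that is allowed by all light boxes and fits $(x,r_x)$ on every piece for every $x\in X$.
\end{lemma}

\begin{proof}
Once $r$ is fixed, the pieces can be labeled independently. So the task is to find $r$ such that $r|_S$ is \emph{good} for each of the following pairs $(P,S)$.
\begin{itemize}
\item For $(F,\{x\})$ with $x\in X$, a value $a$ is good if $\varphi$ fits $(x,a)$.
\item For $(E_S,S)$, a vector $a\in[n]^S$ is good if some labeling of $E_S$ is allowed by its light boxes and fits $(x,a_x)$ for all $x\in S$.
\end{itemize}
Goodness can be tested in polynomial time. Every edge of $E_S$ has an end in $S$, so at most two of them get the label $\star$, and we try all choices. For a fixed choice, Definition~\ref{def:fit} restricts the label of each other edge separately. Since light boxes share no edges, we can then check them one at a time.

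For each pair $(P,S)$ and each $a\in[n]^S$ that is not good, write the clause
\[
\bigvee_{\substack{x\in S\\ P\text{ is the home of }x}}(r_x>a_x)
\quad\vee\quad
\bigvee_{\substack{x\in S\\ P\text{ is not the home of }x}}(r_x<a_x).
\]
If $r|_S$ is not good, then $r$ violates the clause for $a=r|_S$. If $r|_S$ is good and $r$ violated the clause for some $a$, then $a$ would be good by monotonicity, a contradiction. So the clauses describe exactly the thresholds we seek.

Each clause has at most two literals in the Boolean variables $[r_x\le j]$, where $x\in X$ and $0\le j\le n$. Add the implications $[r_x\le j]\Rightarrow[r_x\le j+1]$, and require $[r_x\le0]$ to be false and $[r_x\le n]$ to be true. The result is a \textsc{2-SAT} instance of polynomial size.
\end{proof}

For the second bound below, let $s$ be the maximum, over all nodes $t$, of the number of edges that join sets $Y_c$ and $Y_{c'}$ for distinct children $c,c'$ of~$t$.

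\begin{theorem}\label{thm:fpt}
\textsc{Perfect-SRTI} and \textsc{SRTI-Existence} are fixed-parameter tractable when parameterized by tree-cut width. Given a tree-cut decomposition of width $k$, they can be solved in $2^{O(k^2)}n^{O(1)}$ time, and also in $2^{O(k\log k+s)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
For each node $t$ and each labeling $h$ of $\delta(Y_t)$, apply Lemma~\ref{lem:merge}. Then try all homes and all labelings of $F$ allowed by the heavy boxes, and apply Lemma~\ref{lem:2sat}. By Lemma~\ref{lem:fit}, some attempt succeeds if and only if $h\in\tau_t$. There are at most $3^k(k+1)^k3^{k^2}$ attempts per node, which proves the first bound. If no decomposition is given, one of width at most $2\tcw(G)$ can be computed in $2^{O(k^2\log k)}n^2$ time, where $k=\tcw(G)$~\cite{Kim}.

For the second bound, we try fewer labelings of~$F$. Order $X$ arbitrarily, take a witness for $h$, and consider each edge $e\notin\delta(Y_t)$ that meets $X$ and is not labeled~$\star$. If $e$ has an end $x\in X$ with $\rk_x(e)\ge\rho(x)$, relabel $e$ by the first such end. Otherwise, its label must already be its end outside~$X$. The result is still a witness.

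Its labels on the edges of $F$ that meet $X$ are determined by $h$ and by two items for each $x\in X$: the $\star$-edge of $F$ at $x$, if any, and the number of edges $e\in F$ at $x$ with $\rk_x(e)<\rho(x)$. Every other edge of $F$ lies in $\delta(Y_t)$ or joins two children. So it suffices to try $(k^2+1)^{2k}3^s$ labelings of~$F$.
\end{proof}

The count in~\cite{BHKN} presupposes $s\le k$. In that case, Theorem~\ref{thm:fpt} gives the running time $2^{O(k\log k)}n^{O(1)}$ stated there.

\section{The Quadratic Exponent is Necessary}

A sparse graph fits into a star whose leaves have many edges between them. Kim et al.~\cite{Kim} used such stars to show that treewidth can be quadratic in tree-cut width. Combined with Section~\ref{sec:td}, they give a tight lower bound.

\begin{theorem}\label{thm:eth}
Assuming ETH, neither \textsc{Perfect-SRTI} nor \textsc{SRTI-Existence} can be solved in $2^{o(k^2)}n^{O(1)}$ time, where $k=\tcw(G)$, even if a tree-cut decomposition of width $k$ is given.
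\end{theorem}

\begin{proof}
View a \textsc{3-SAT} formula with $m$ clauses as a constraint instance with $d=2$. For each of the two problems, Lemmas~\ref{lem:csp} and~\ref{lem:exist} yield an equivalent instance with $\mu=O(m)$ edges and no isolated agents. Let $g=\lceil\sqrt\mu\,\rceil$.

Put the agents of degree at least $g$ into the center of a star. Fill the leaves one after another with the other agents, closing a leaf as soon as its degree sum reaches~$g$. Each leaf then has fewer than $2g$ agents and fewer than $2g$ outgoing edges. Each agent in the center and each closed leaf uses at least $g$ of the total degree $2\mu\le2g^2$, and at most one leaf is not closed. By Observation~\ref{obs:star}, the width is at most $2g+1$.

To make this decomposition optimal, add a disjoint clique on $k=2g+2$ agents, each of which ties all its neighbors, and put it into a new leaf. Every perfect matching of the clique is stable, so the answer does not change. The width is now at most~$k$.

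Suppose that some decomposition had smaller width. A cut with at least two clique agents on each side has at least $2(k-2)\ge k$ edges. So each tree edge has at most one clique agent on one of its sides; direct it towards the other side. At a sink, each box contains at most one clique agent. The torso there contains $K_k$, whose vertices have degree at least three and are never suppressed. This is a contradiction, so the tree-cut width is exactly~$k$.

Since $k^2=O(m)$, an algorithm as in the statement would solve \textsc{3-SAT} in $2^{o(m)}$ time.
\end{proof}

The theorem also covers the nice decompositions assumed in~\cite{BHKN}, since any decomposition can be made nice in cubic time without increasing its width~\cite{GKS}.

\section{Conclusion}

The two sides of the classification for tree-cut width have a common explanation. Small gadgets attached to two agents impose monotone conditions on the ranks of those agents. Deciding whether all such conditions can hold is a \textsc{2-SAT} problem, while satisfying as many as possible encodes \textsc{Clique}.

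Bredereck et al.~\cite{BHKN} asked whether the dependence on $k$ can be lowered to $2^{O(k)}$. Under ETH, Theorems~\ref{thm:fpt} and~\ref{thm:eth} show that it is $2^{\Theta(k^2)}$ when a decomposition is given. Without a decomposition, the approximation algorithm of~\cite{Kim} costs an additional factor $\log k$ in the exponent, and we leave open whether this factor can be avoided.

\end{document}
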